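\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\eps}{\epsilon}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dimH}{\dim_{\mathcal H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Card}{Card}

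\begin{document}
\title{The Brownian Graph is Minimal for Every Hausdorff Gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binder, Hakobyan and Li proved that, almost surely, no quasisymmetry lowers the Hausdorff dimension of the graph of linear Brownian motion. We prove that, almost surely, a quasisymmetry can lower the Hausdorff measure of the graph by at most a constant factor, for all gauge functions at once. In particular, every quasisymmetric image has positive measure in the exact gauge $r^{3/2}(\log\log(1/r))^{1/2}$. The theorem holds for fractional Brownian motion of every Hurst index, and a series test identifies the gauges that give positive measure. We also find a sharp threshold for graphs over sets of times: the Brownian graph over a Borel set of dimension greater than $3/4$ is almost surely minimal, while over a compact set of dimension $3/4$ it can have conformal dimension zero.
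\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a homeomorphism $\eta$ of $[0,\infty)$, an \emph{$\eta$-quasisymmetry} is a homeomorphism $f$ between metric spaces such that
\[
d(x,y)\le t\,d(x,z)\quad\Longrightarrow\quad d(f(x),f(y))\le \eta(t)\,d(f(x),f(z))
\]
for all points $x,y,z$ and all $t>0$. We speak of a \emph{quasisymmetry} when $\eta$ is not specified. The target may always be an arbitrary metric space. This paper determines how small, in the sense of Hausdorff measure, a quasisymmetric image of the Brownian graph can be.

\subsection{Conformal dimension}
Pansu's \emph{conformal dimension} $\dim_C X$ is the infimum of the Hausdorff dimensions $\dimH f(X)$ over all quasisymmetries $f$ defined on $X$, see \cite{Pan89,MT10}. The space is \emph{minimal} if $\dim_CX=\dimH X$. The basic minimal spaces are products of a compact set with an interval \cite{Tys00,BT01}.

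Several random spaces have been studied from this point of view. Fractal percolation is not minimal \cite{RS21}. Neither are the Brownian sphere and the Brownian tree, which have conformal dimensions $2$ and $1$ by the work of Miller and Tian \cite{MT26a,MT26b}. In contrast, Binder, Hakobyan and Li \cite[Theorem 1.1]{BHL25} proved that the graph of linear Brownian motion is almost surely minimal, with conformal dimension $3/2$. Romney \cite{Rom24} then showed that having large level sets does not by itself make a graph minimal.

\subsection{Main results}
Let $B$ be a real-valued fractional Brownian motion of Hurst index $H\in(0,1)$. Standard Brownian motion is the case $H=1/2$. We write
\[
\G(E)=\{(t,B(t)):t\in E\},\qquad \G=\G([0,1]).
\]
The size of $\G$ is known much more precisely than its dimension $2-H$. Pruitt and Taylor \cite{PT69} for $H=1/2$, and Xiao \cite{Xia97} in general, proved that $0<\calH^{\phi}(\G)<\infty$ almost surely, where
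\[
\phi(r)=r^{2-H}\bigl(\log\log(1/r)\bigr)^{H}\quad\text{for small }r.
\]
The theorem of \cite{BHL25} leaves open whether a quasisymmetry can shrink the graph by a factor $r^{o(1)}$ at scale $r$. We show that it cannot, whichever gauge is used to measure the image.

\begin{Theorem}\label{thm:main}
Let $H\in(0,1)$. Almost surely, for every $\eta$ there is $c>0$ such that
\[
\calH^\psi(f(\G))\ \ge\ c\,(\diam f(\G))^{2-H}\,\calH^\psi(\G)
\]
for every $\eta$-quasisymmetry $f$ on $\G$ and every gauge function $\psi$.
\end{Theorem}

Neither $c$ nor the exceptional event depends on $\psi$. The gauge may therefore be chosen after the path and the map, and it need not be doubling or regularly varying. We obtain the theorem by comparing both sides with an explicit quantity. Put
\begin{equation}\label{eq:kappa}
\psi_m=2^{m(2-H)}\psi(2^{-m}),\qquad
\kappa(\psi)=\sup\Bigl\{\lambda>0:\ \sum_{m\ge1}\exp\bigl(-(\psi_m/\lambda)^{1/H}\bigr)<\infty\Bigr\},
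\end{equation}
with $\sup\emptyset=0$. For example, $\kappa(\phi)=1$.

\begin{Theorem}\label{thm:test}
There is $C=C(H)$ such that the following statements hold almost surely.
\begin{enumerate}
\item For every $\eta$ there is $c>0$ such that $\calH^\psi(f(\G))\ge c(\diam f(\G))^{2-H}\kappa(\psi)$ for every $\eta$-quasisymmetry $f$ on $\G$ and every gauge $\psi$.
\item $\calH^\psi(\G)\le C\kappa(\psi)$ for every gauge $\psi$.
\end{enumerate}
\end{Theorem}

Thus all quasisymmetric images of $\G$ have positive $\calH^\psi$-measure if and only if $\kappa(\psi)>0$. Let $N_r(X)$ be the least number of sets of diameter at most $r$ that cover $X$.

\begin{Corollary}\label{cor:exact}
Almost surely, every quasisymmetry $f$ on $\G$ satisfies
\[
\calH^\phi(f(\G))>0\qquad\text{and}\qquad\liminf_{r\to0}r^{2-H}N_r(f(\G))>0 .
\]
\end{Corollary}

The first inequality gives $\dim_C\G=2-H$. Since quasisymmetries restrict to subsets, the case $H=1/2$ contains the theorem of \cite{BHL25}.

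\subsection{Graphs over sets of times}
The same construction applies when $[0,1]$ is replaced by a fractal set. The answer then involves the Assouad dimension $\dim_A$.

\begin{Theorem}\label{thm:times}
Let $H\in(0,1)$.
\begin{enumerate}
\item If $E\subset[0,1]$ is a nonempty Borel set with
\begin{equation}\label{eq:threshold}
\dimH E-H>H(\dim_AE-H),
\end{equation}
then $\dim_C\G(E)=\dimH\G(E)=\dimH E+1-H$ almost surely.
\item If $H<\bar s\le1$ and $0<s\le H+H(\bar s-H)$, then there is a compact set $E\subset[0,1]$ with $\dimH E=s$ and $\dim_AE=\bar s$ such that $\dim_C\G(E)=0$ almost surely.
\end{enumerate}
\end{Theorem}

Condition \eqref{eq:threshold} holds for Ahlfors regular sets of dimension greater than $H$. It also holds for all sets of dimension greater than $2H-H^2$, and by (2) this number cannot be lowered. For Brownian motion the threshold is $3/4$, and minimality can fail at the threshold itself.

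\subsection{Lower bounds and vertical sets}
We follow Hakobyan \cite{Hak10} and Binder, Hakobyan and Li \cite{BHL25} in replacing the segments of a product space by ``vertical'' Cantor sets. The idea of building such sets in the graph from dyadic horizontal strips, and of measuring how they spread by local time, is due to \cite{BHL25}. There the vertical sets are shown to have conformal dimension at least one, and the conclusion comes from Fuglede's modulus. Both steps give up an arbitrarily small power of the scale.

To reach the exact gauge we must give up nothing. Our vertical sets have polynomially small relative gaps, so their quasisymmetric images have length bounded below, as for the thick sets of Staples and Ward \cite{SW98}. In place of modulus we bound the probability that a random vertical set meets a small ball, in the spirit of Pansu's use of measures on curve families.

The main difficulty is that local time is exceptionally large on a dense set of places. They cannot be discarded as a set of small measure, because a quasisymmetry may put all of its length on a null set. The vertical sets have to avoid them at every height and every scale. We steer around them one block of scales at a time, and a martingale inequality shows that the total cost is finite when the series in \eqref{eq:kappa} converges. All probabilistic estimates are indexed by integers and dyadic intervals, which is why one event serves for every gauge.

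\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:vertical} proves a deterministic lower bound for Hausdorff measures of quasisymmetric images. Section \ref{sec:occupation} contains the occupation estimates. Theorems \ref{thm:main} and \ref{thm:test} and Corollary \ref{cor:exact} are proved in Section \ref{sec:main}, and Theorem \ref{thm:times} in Section \ref{sec:times}. Section \ref{sec:remarks} lists some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}
The letters $c,C$ denote positive constants that may change between occurrences, and $a\asymp b$ means $ca\le b\le Ca$. Dyadic intervals are half-open, of the form $[i2^{-m},(i+1)2^{-m})$. The family of those of length $2^{-m}$ inside $[0,1)$ is $\calD_m$. We write $|J|$ for the length of $J$, and $\osc_Jg=\sup_Jg-\inf_Jg$.

A \emph{gauge} is a continuous nondecreasing function $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$. Its Hausdorff measure is
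\[
\calH^\psi(X)=\lim_{\delta\to0}\ \inf\Bigl\{\sum_i\psi(\diam U_i):\ X\subset\bigcup_iU_i,\ \diam U_i\le\delta\Bigr\}.
\]
If $X$ is compact, it suffices to use finite covers by relatively open sets.

The \emph{Assouad dimension} of $E\subset[0,1]$ is the infimum of the numbers $\bar s$ for which there is $C$ with
\begin{equation}\label{eq:assouad}
\Card\{J\in\calD_m:J\cap E\cap I\ne\emptyset\}\le C(1+2^m|I|)^{\bar s}
\end{equation}
for all $m$ and all intervals $I$. The value $\bar s=1$ always works, and $\dimH E\le\dim_AE$.

\subsection{Gaussian processes}
The process $B$ is continuous, centered and Gaussian, with $B(0)=0$ and $\EE(B(t)-B(u))^2=|t-u|^{2H}$. Almost surely it is H\"older continuous on $[0,1]$ with every exponent less than $H$. Let $\calF_u$ be generated by $B|_{[0,u]}$. We use the following known facts.
\begin{enumerate}
\item[(G1)] For $0\le u<t$, the law of $B(t)$ given $\calF_u$ is Gaussian with variance at least $c(t-u)^{2H}$ \cite[Lemma 7.1]{Pit78}. Its density is therefore at most $C(t-u)^{-H}$.
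\item[(G2)] $\PP(\osc_{[0,1]}B\le1/h)\ge\exp(-C_0h^{1/H})$ for $h\ge1$, where $C_0=C_0(H)$ \cite{MR95}.
\item[(G3)] If $G,G'$ are independent continuous centered Gaussian processes on $[0,1]$, then $\PP(\osc(G+G')\le x)\le\PP(\osc G\le x)$. This is Anderson's inequality \cite{And55}.
\item[(G4)] A continuous centered Gaussian process on $[0,1]$ with $\EE(G(t)-G(u))^2\le a^2|t-u|^H$ has $\EE\osc G\le C(H)a$, by Dudley's bound \cite[Theorem 1.3.3]{AT07}.
\item[(G5)] The supremum $S$ of a bounded separable centered Gaussian family with variances at most $v$ satisfies $\PP(S>\EE S+x)\le e^{-x^2/(2v)}$ for $x>0$ \cite[Theorem 2.1.1]{AT07}.
\end{enumerate}

\section{Hausdorff measure and vertical sets}\label{sec:vertical}

Fix $\beta>1$ and a dyadic interval $Y_0\subset\R$ with $|Y_0|\le1$. A \emph{$\beta$-vertical set over $Y_0$} is a set $V=v(Y_0)\subset\R^2$, where $v(y)=(g(y),y)$ and
\begin{equation}\label{eq:vertical}
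\osc_Yg\le2|Y|^\beta\qquad\text{for every dyadic }Y\subset Y_0.
\end{equation}
The function $g$ is right-continuous, and it may jump at dyadic points. A \emph{random} vertical set is one for which each $g(y)$ is a random variable on an auxiliary probability space. We denote the probability on that space by $\mathbf P$. By right-continuity, $\{V\cap U\neq\emptyset\}$ is an event when $U$ is open.

\begin{Theorem}\label{thm:criterion}
Let $X\subset\R^2$ be compact. There is $\eps=\eps(\eta,\beta,|Y_0|,\diam X)>0$ with the following property. Let $f$ be an $\eta$-quasisymmetry on $X$, let $j$ be an integer with $2^{1-j}\le\eps\diam f(X)$, let $\psi$ be a gauge, and let $M>0$. Suppose that a random $\beta$-vertical set $V\subset X$ over $Y_0$ satisfies
\begin{equation}\label{eq:hit}
\mathbf P(V\cap U\ne\emptyset)\le M2^m\psi(2^{-m-j})
\end{equation}
for all large $m$ and all relatively open $U\subset X$ with $\diam U\le2^{-m}$. Then $\calH^\psi(f(X))\ge1/M$.
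\end{Theorem}

We first consider a single vertical set $V\subset X$. For dyadic $Y\subset Y_0$ put
\[
a_Y=v(\inf Y),\qquad b_Y=\lim_{y\uparrow\sup Y}v(y),\qquad\Delta(Y)=d(f(a_Y),f(b_Y)).
\]
The limit exists by \eqref{eq:vertical} and lies in $X$. Note that $|Y|\le|a_Y-b_Y|\le\diam v(Y)\le3|Y|$.

\begin{Lemma}\label{lem:thick}
There is $c_0=c_0(\eta,\beta,|Y_0|,\diam X)>0$ such that $\sum_{Y\in\calP}\Delta(Y)\ge c_0\diam f(X)$ for every finite partition $\calP$ of $Y_0$ into dyadic intervals.
\end{Lemma}

\begin{proof}
Choose an integer $p\ge1$ with $\eta(3\cdot2^{-p})\le1/2$. Let $Y\subset Y_0$ be dyadic, with lower half $Y^-$ and upper half $Y^+$. The points $b=b_{Y^-}$ and $a=a_{Y^+}$ have the same height, so $|a-b|\le2|Y|^\beta$.

Let $Z_i$ be the dyadic interval of length $2^{-pi}|Y^-|$ with the same right endpoint as $Y^-$. Then $b_{Z_i}=b$ and $|b-a_{Z_{i+1}}|\le3\cdot2^{-p}|b-a_{Z_i}|$. Hence $\Delta(Z_i)\le2^{-i}\Delta(Y^-)$. Take the largest $i\ge0$ with $2^{-pi}\ge|Y|^{\beta-1}$. Then $|a-b|\le4|Z_i|\le4|b-a_{Z_i}|$, so
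\[
d(f(a),f(b))\le\eta(4)\Delta(Z_i)\le2\eta(4)|Y|^{(\beta-1)/p}\Delta(Y^-).
\]
By the triangle inequality,
\[
\Delta(Y)\le\bigl(1+2\eta(4)|Y|^{(\beta-1)/p}\bigr)\bigl(\Delta(Y^-)+\Delta(Y^+)\bigr).
\]
The product $\prod_{m\ge0}(1+2\eta(4)2^{-m(\beta-1)/p})$ converges, so iteration gives $\Delta(Y_0)\le C\sum_{\calP}\Delta(Y)$. Finally, quasisymmetry at the point $a_{Y_0}$ gives $\diam f(X)\le2\eta(\diam X/|Y_0|)\Delta(Y_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Put $\Lambda=\diam f(X)$ and $\eps=c_0/(6\eta(18))$. Let $\{U_i\}$ be a finite cover of $X$ by relatively open sets, and write $\rho_i=\diam U_i$ and $d_i=\diam f(U_i)$. We must show that $\sum\psi(d_i)\ge1/M$ when $\max d_i$ is small. As $f^{-1}$ is uniformly continuous, we may assume that $\rho_i\le|Y_0|$. Let
\[
\mathcal I=\{i:d_i\ge\eps\Lambda\rho_i>0\}.
\]
We claim that every $\beta$-vertical set $V\subset X$ over $Y_0$ satisfies
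\begin{equation}\label{eq:expanded}
\sum_{i\in\mathcal I,\ U_i\cap V\ne\emptyset}d_i\ \ge\ \eps\Lambda .
\end{equation}

Suppose $v(y)\in U_i$. Then $\rho_i>0$, because $v$ is injective and right-continuous. Attach to $i$ the dyadic interval $Y\subset Y_0$ with $y\in Y$ and $\rho_i\le|Y|<2\rho_i$. At most two intervals are attached to each $i$. There is $z\in U_i$ with $|z-v(y)|\ge\rho_i/3$, and both $a_Y$ and $b_Y$ lie within $6\rho_i$ of $v(y)$. Therefore $\Delta(Y)\le2\eta(18)d_i$.

The maximal attached intervals form a finite partition of $Y_0$. Each one attached to some $i\notin\mathcal I$ has $\Delta(Y)\le2\eta(18)\eps\Lambda|Y|$, and the lengths add up to at most $1$. Lemma \ref{lem:thick} now gives
\[
c_0\Lambda\le2\eta(18)\eps\Lambda+4\eta(18)\sum_{i\in\mathcal I,\ U_i\cap V\ne\emptyset}d_i ,
\]
which is \eqref{eq:expanded}.

For $i\in\mathcal I$ define $l$ by $2^{-l}\le d_i<2^{1-l}$. Then $\rho_i\le d_i/(\eps\Lambda)\le2^{j-l}$, and \eqref{eq:hit} with $m=l-j$ gives $d_i\,\mathbf P(V\cap U_i\neq\emptyset)\le2^{1-j}M\psi(d_i)$. Taking expectations in \eqref{eq:expanded}, we get $2^{1-j}\le\eps\Lambda\le2^{1-j}M\sum_i\psi(d_i)$.
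\end{proof}

\section{Fractional Brownian motion and occupation densities}\label{sec:occupation}

In this section and in Subsection \ref{sub:construct} we fix numbers $H<s\le\bar s\le1$, a compact set $F\subset[0,1]$ that satisfies \eqref{eq:assouad} with exponent $\bar s$, and a nonzero measure $\sigma$ on $F$ such that
\begin{equation}\label{eq:frostman}
\sigma(J)\le|J|^s\qquad\text{for every interval }J.
\end{equation}
These data are deterministic. We put $\theta=s-H$, $\bar\theta=\bar s-H$ and $q=s/H>1$, and we assume
\begin{equation}\label{eq:standing}
\theta>H\bar\theta .
\end{equation}
For Theorem \ref{thm:test} we only need the case where $F=[0,1]$, $\sigma$ is Lebesgue measure and $s=\bar s=1$.

For an interval of times $J\subset[0,1]$ and an interval of heights $Y$, define
\[
\ell(J,Y)=\frac1{|Y|}\int_J\one_Y(B(t))\,d\sigma(t),\qquad
\ell_h(J,Y)=\ell(J,Y)\,\one\{\ell(J,Y)>h|J|^\theta\}.
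\]
One may think of $\ell(J,Y)$ as the local time gained during $J$, averaged over the levels in $Y$.

\subsection{Two inequalities}
The first is a version of the classical moment estimate for local times, cf.\ \cite{Ber73,Pit78}. It uses only \eqref{eq:frostman}.

\begin{Lemma}\label{lem:tail}
If $J$ has left endpoint $u$, then $\PP(\ell(J,Y)>h|J|^\theta\mid\calF_u)\le Ce^{-ch^q}$ for all $h>0$. The constants depend only on $H$ and $s$.
\end{Lemma}

\begin{proof}
Put $t_0=u$. Conditioning successively and using (G1), we get for every integer $p\ge1$
\[
\EE[\ell(J,Y)^p\mid\calF_u]\le p!\,C^p\int_{t_1<\dots<t_p,\ t_i\in J}\ \prod_{i=1}^p(t_i-t_{i-1})^{-H}\,d\sigma(t_1)\cdots d\sigma(t_p).
\]
The substitution $x_i=\sigma([u,t_i])$ turns $\sigma|_J$ into Lebesgue measure on $[0,\sigma(J)]$. By \eqref{eq:frostman} we have $(t_i-t_{i-1})^{-H}\le(x_i-x_{i-1})^{-1/q}$. Dirichlet's integral and Stirling's formula then bound the integral by $(C\sigma(J)/p)^{p(1-1/q)}$. Since $\sigma(J)^{1-1/q}\le|J|^\theta$, the moment is at most $(Cp^{1/q}|J|^\theta)^p$. Apply Markov's inequality with $p$ a small multiple of $h^q$.
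\end{proof}

The second is a Chernoff-type bound. Its additive error does not grow with the number of terms, so it remains useful where the local time is unusually small.

\begin{Lemma}\label{lem:compare}
Let $X_i,Z_i\ge0$, $1\le i\le N$, be adapted to a filtration $(\calG_i)_{i\ge0}$. Suppose that $M>0$ and
\[
\EE[X_i\mid\calG_{i-1}]\le\EE[Z_i\wedge M\mid\calG_{i-1}]+M/N\qquad\text{for all }i.
\]
Then for $0<\eps\le1$ and $x>0$, with probability at least $1-e^{1-x}$,
\[
(1-\eps)\sum_i(X_i\wedge M)\le\sum_iZ_i+2Mx/\eps .
\]
\end{Lemma}

\begin{proof}
After truncating and rescaling we may assume that $M=1$ and $X_i,Z_i\le1$. Put $T_i=\frac\eps2((1-\eps)X_i-Z_i)$. Then $|T_i|\le1$ and $T_i^2\le\frac{\eps^2}4(X_i+Z_i)$, so
\[
e^{T_i}\le1+T_i+T_i^2\le1+\Bigl(\frac\eps2-\frac{\eps^2}4\Bigr)(X_i-Z_i).
\]
Thus $\EE[e^{T_i}\mid\calG_{i-1}]\le1+1/N$ and $\EE\exp\sum T_i\le e$. Hence $\PP(\sum T_i>x)\le e^{1-x}$.
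\end{proof}

\subsection{Estimates for all rectangles}
By \eqref{eq:standing} we can fix $\beta>1$ and $\alpha$ with
\begin{equation}\label{eq:parameters}
\beta^5H\bar\theta<\theta,\qquad\bar\theta<\alpha<\beta\bar\theta .
\end{equation}
In particular $\beta^5H<1$. Set
\[
n_k=\lfloor\beta^k\rfloor,\qquad r_k=2^{-n_k},\qquad\tau_k=r_{k+2}^{\alpha}.
\]
Then $r_{k+1}\asymp r_k^\beta$ and $r_{k+1}\le2r_k^\beta$. A \emph{$k$-row} is a dyadic interval $Y\subset\R$ of length $r_k$. A \emph{$k$-column} is a dyadic interval $I\subset[0,1)$ of length $r_{k+2}$.

\begin{Proposition}\label{prop:estimates}
There are constants $C_1,c_1>0$ such that almost surely the following holds for all large $k$. Let $I$ be any $k$-column, $Y$ any $k$-row, and $Y'\subset Y$ any $(k+1)$-row.
\begin{enumerate}
\item[(a)] $\ell(J,Y)\le n_k^2|J|^\theta$ for every dyadic $J\subset I$ with $|J|\ge r_{k+3}$.
\item[(b)] At most $k^{-2}\tau_k/\tau_{k+1}$ of the $(k+1)$-columns $I'\subset I$ have $\ell(I',Y)>0$.
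\item[(c)] If $J$ is a $k$-column or a $(k+1)$-column, then
\[
|\ell(J,Y')-\ell(J,Y)|\le k^{-2}\bigl(\ell(J,Y)+\tau_{k+1}\bigr).
\]
\item[(d)] If $s=\bar s$, then for $n_{k+3}\le m<n_{k+4}$ and every integer $h\ge1$,
\[
\sum_{J\in\calD_m,\ J\subset I}\ell_h(J,Y')\le C_1e^{-c_1h^q}\ell(I,Y')+n_{k+4}^{-2}\tau_k .
\]
\end{enumerate}
Moreover, for all large $k$ there are a $k$-column $I$ and a $k$-row $Y$ with $\ell(I,Y)\ge\tau_k$.
\end{Proposition}

\begin{proof}
Write $n=n_k$ and $r=r_k$. Call a quantity \emph{negligible} if it is $O(r^p)$ for every $p$, uniformly in the intervals involved. Since $B$ is bounded on $[0,1]$, only rows that meet $[-k,k]$ matter for large $k$. There are then at most $r^{-C}$ choices of intervals in each statement. By the Borel--Cantelli lemma we may discard an event of negligible probability for each choice. In particular, (a) follows from Lemma \ref{lem:tail}.

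\smallskip
(b) Put $\delta=r_{k+3}$. Let $\nu$ be $c\delta^{\bar s-1}$ times Lebesgue measure on the union of the $(k+1)$-columns that meet $F$. If $c$ is small, \eqref{eq:assouad} gives $\nu(J)\le|J|^{\bar s}$ for all intervals $J$. Fix $0<\zeta<(\alpha-\bar\theta)(\beta-1)$. Let $Y^*$ be the interval concentric with $Y$ of length $3\delta^Hr^{-\zeta}$.

For large $k$ we have $r\le\delta^H$, and H\"older continuity gives $\osc_{I'}B\le\delta^Hr^{-\zeta}$ for all $(k+1)$-columns $I'$. So each of the $N$ columns counted in (b) meets $F$ and has $B(I')\subset Y^*$. We apply Lemma \ref{lem:tail} to $\nu$, with exponent $\bar s$. Outside a negligible event,
\[
Nc\delta^{\bar s}\le\nu\{t\in I:B(t)\in Y^*\}\le|Y^*|\,n^2|I|^{\bar\theta}.
\]
Hence $N\le Cn^2r^{-\zeta}(r_{k+2}/r_{k+3})^{\bar\theta}$. For large $k$ this is at most $k^{-2}(r_{k+2}/r_{k+3})^\alpha$, as required.

\smallskip
(c) Now let $\delta$ be the largest power of $2$ not exceeding $r^{1/(\beta H)}$. Then $\delta\le r_{k+3}$ for large $k$. Put $M=n^2\delta^\theta$, and let $(Y_1,Y_2)$ be either $(Y,Y')$ or $(Y',Y)$. Consider a dyadic interval $J'=[u,u+\delta)\subset J$ with $u\ge\delta$.

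For $t\in J'$, the law of $B(t)$ given $\calF_{u-\delta}$ has a Gaussian density $\pi$ with standard deviation $w\ge cr^{1/\beta}$, by (G1). Let $y_1,y_2\in Y$. If $y_1$ is within $nw$ of the mean, then for large $k$
\[
\pi(y_2)/\pi(y_1)\ge\exp\bigl(-nr/w-r^2/(2w^2)\bigr)\ge1-1/n .
\]
Otherwise $\pi(y_1)\le w^{-1}e^{-n^2/2}$, which is negligible. Average over $y_1\in Y_1$ and $y_2\in Y_2$, and integrate in $t$. By Lemma \ref{lem:tail}, truncating $\ell(J',Y_2)$ at $M$ changes its conditional mean negligibly. So, up to a negligible additive error,
\[
(1-1/n)\,\EE[\ell(J',Y_1)\mid\calF_{u-\delta}]\le\EE[\ell(J',Y_2)\wedge M\mid\calF_{u-\delta}].
\]
For large $k$ this error is less than $M\delta$.

Split the intervals $J'$ into two classes according to the parity of $u/\delta$. Within a class, the interval preceding $J'$ ends at $u-\delta$. We can therefore apply Lemma \ref{lem:compare} to each class, with $X=(1-1/n)\ell(J',Y_1)$, $Z=\ell(J',Y_2)$, $\eps=1/n$ and $x=n^2$. Outside a negligible event we also have $\ell(J',Y_1)\le M$ for all $J'$, including $J'=[0,\delta)$. We conclude that
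\[
(1-1/n)^2\ell(J,Y_1)\le\ell(J,Y_2)+5n^5r^{\theta/(\beta H)}.
\]
Here $n$ grows exponentially in $k$. Also $\tau_{k+1}\asymp r^{\alpha\beta^3}$, and $\alpha\beta^3<\theta/(\beta H)$ by \eqref{eq:parameters}. The two choices of $(Y_1,Y_2)$ thus give (c).

\smallskip
(d) Put $M=n^22^{-m\theta}$. Outside a negligible event, $\ell(J,Y')\le M$ for all $J\in\calD_m$. The left side of (d) then vanishes for $h>n^2$, so it suffices to treat each $h\le n^2$ separately. Let $J=[u,u')\in\calD_m$ and $a=h|J|^\theta/2$. Since $\sigma$ has no atoms,
\[
\ell_h(J,Y')\le2\bigl(\ell(J,Y')-a\bigr)_+=\frac2{|Y'|}\int_J\one_{Y'}(B(t))\,\one\{\ell([t,u'),Y')>a\}\,d\sigma(t).
\]
Condition the integrand on $\calF_t$ and apply Lemma \ref{lem:tail} to $[t,u')$. This gives
\[
\EE[\ell_h(J,Y')\mid\calF_u]\le b\,\EE[\ell(J,Y')\mid\calF_u],\qquad b=\min\{1,Ce^{-ch^q}\}.
\]
Truncation at $M$ again has negligible effect. We apply Lemma \ref{lem:compare} to the consecutive intervals $J\subset I$, with $X=\ell_h(J,Y')$, $Z=b\,\ell(J,Y')$, $\eps=1/2$ and $x=n^2$. Outside a negligible event,
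\[
\sum_{J\subset I}\ell_h(J,Y')\le2b\,\ell(I,Y')+8n^4r_{k+3}^\theta .
\]
Since $r_{k+3}^\theta\asymp r_{k+2}^{\beta\theta}$ and $\alpha<\beta\bar\theta=\beta\theta$, this proves (d).

\smallskip
For the last assertion fix $0<\zeta<\alpha-\bar\theta$. At most $Cr_{k+2}^{-\bar s}$ of the $k$-columns meet $F$. For large $k$, the path visits at most $3r_{k+2}^{H-\zeta}/r$ of the $k$-rows during each of them. As $\sum_{I,Y}r\,\ell(I,Y)=\sigma(F)>0$, some pair has $\ell(I,Y)\ge cr_{k+2}^{\bar\theta+\zeta}\ge\tau_k$.
\end{proof}

\section{The graph is minimal for every gauge almost surely}\label{sec:main}

\subsection{Constructing random vertical sets}\label{sub:construct}
In this subsection the path is fixed, and the only randomness is that of the construction.

\begin{Proposition}\label{prop:construct}
Put $K=(3/c_1)^{1/q}$, and fix a path satisfying Proposition \ref{prop:estimates}. There are a dyadic interval $Y_0$ and a number $A<\infty$ with the following property. Let $(h_m)$ be a sequence of positive integers such that either
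\begin{enumerate}
\item[(i)] $h_m=m^2$ for all $m$, or
\item[(ii)] $s=\bar s$ and $\sum_m\exp(-(h_m/K)^q)<\infty$.
\end{enumerate}
Then there is a random $\beta$-vertical set $V\subset\G(F)$ over $Y_0$ such that
\[
\mathbf P(V\cap U\ne\emptyset)\le Ah_m2^{-m\theta}
\]
for all large $m$ and all relatively open $U\subset\G(F)$ with $\diam U\le2^{-m}$.
\end{Proposition}

\begin{proof}
Choose $k_0\ge41$ so that for $k\ge k_0$ Proposition \ref{prop:estimates} applies, $n_k<n_{k+1}$, and $n_{k+4}\ge(k+1)^4$. Fix a $k_0$-column $I_0$ and a $k_0$-row $Y_0$ with $\ell(I_0,Y_0)\ge\tau_{k_0}$. Put $A=24/\tau_{k_0}$. These choices do not depend on $(h_m)$.

\smallskip
\emph{Step 1: good rectangles.} In case (i) put $p_m=0$. In case (ii) put $p_m=\exp(-(h_m/K)^q)$, so that $e^{-c_1h_m^q}=p_m^3$. In that case choose $m_0\ge n_{k_0+3}$ such that $\sum_{m\ge m_0}p_m\le1/40$ and $C_1p_m\le1$ for $m\ge m_0$. Then redefine $h_m=\infty$ and $p_m=0$ for $m<m_0$, with the convention $\ell_\infty=0$. This does not affect the conclusion. In both cases the numbers
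\[
\eps_k=k^{-2}+\sum_{n_{k+2}\le m<n_{k+3}}p_m\qquad\text{satisfy}\qquad\sum_{k\ge k_0}\eps_k\le\frac1{20}.
\]

Define the \emph{excess} of a $k$-column $I$ and a $k$-row $Y$ by
\[
e(I,Y)=\sum_{n_{k+2}\le m<n_{k+3}}\ \sum_{J\in\calD_m,\ J\subset I}\ell_{h_m}(J,Y).
\]
For every $(k+1)$-row $Y'$, summing over the $(k+1)$-columns $I'\subset I$, we have
\begin{equation}\label{eq:excess}
\sum_{I'\subset I}e(I',Y')\le\eps_{k+1}^2\bigl(\ell(I,Y')+\tau_k\bigr).
\end{equation}
Indeed, in case (i) all excesses vanish by (a). In case (ii) we sum (d) over $m$, and use $\sum p_m^2\le(\sum p_m)^2$ and $1/n_{k+4}\le(k+1)^{-4}$.

Call the pair $(I,Y)$ \emph{good} if $\ell(I,Y)\ge\tau_k$ and $e(I,Y)\le\eps_k\ell(I,Y)$. The pair $(I_0,Y_0)$ is good, since its excess is zero.

\smallskip
\emph{Step 2: most of each row of a good rectangle is good.} Let $(I,Y)$ be good, let $L=\ell(I,Y)$, and let $Y'\subset Y$ be any $(k+1)$-row. Call a $(k+1)$-column $I'\subset I$ \emph{admissible for $Y'$} if
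\begin{enumerate}
\item[(A1)] $\ell(I',Y)\ge2\tau_{k+1}$;
\item[(A2)] $\ell(J,Y)\le h_m|J|^\theta$ whenever $I'\subset J\in\calD_m$ and $n_{k+2}\le m<n_{k+3}$;
\item[(A3)] $e(I',Y')\le\eps_{k+1}\ell(I',Y')$.
\end{enumerate}
By (c), condition (A1) implies
\begin{equation}\label{eq:transfer}
\ell(I',Y')\ge(1-2\eps_k)\ell(I',Y)\ge\tfrac12\ell(I',Y)\ge\tau_{k+1}.
\end{equation}
So $(I',Y')$ is good whenever $I'$ is admissible for $Y'$.

Give each $I'\subset I$ the weight $\ell(I',Y)$, so that the total weight is $L$. By (b), the columns violating (A1) weigh at most $2k^{-2}\tau_k\le2\eps_kL$. Those violating (A2) weigh at most $e(I,Y)\le\eps_kL$. By (c) we have $\ell(I,Y')\le\frac32L$. Hence, by \eqref{eq:transfer} and \eqref{eq:excess}, the columns that satisfy (A1) and violate (A3) weigh at most
\[
\frac2{\eps_{k+1}}\sum_{I'\subset I}e(I',Y')\le2\eps_{k+1}\bigl(\ell(I,Y')+\tau_k\bigr)\le5\eps_{k+1}L .
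\]
The total weight of the admissible columns is therefore at least
\begin{equation}\label{eq:weight}
(1-3\eps_k-5\eps_{k+1})L\ \ge\ L/2 .
\end{equation}

\smallskip
\emph{Step 3: the random set.} To every $k$-row $Y\subset Y_0$, $k\ge k_0$, we assign a random $k$-column $I(Y)$ such that $(I(Y),Y)$ is good. Start with $I(Y_0)=I_0$. Given all choices up to level $k$, and a $(k+1)$-row $Y'\subset Y$, choose $I(Y')$ among the columns in $I(Y)$ that are admissible for $Y'$, with probability proportional to weight. The choices for different $Y'$ are made independently.

For $y\in Y_0$ let $g(y)$ be the common point of the nested closed intervals $\overline{I(Y)}$, where $Y$ runs over the rows containing $y$. Each rectangle $I(Y)\times Y$ meets the compact set $\G(F)$, so $(g(y),y)\in\G(F)$. A dyadic interval $Z\subset Y_0$ with $r_{k+1}<|Z|\le r_k$ lies in a single $k$-row. Therefore $\osc_Zg\le r_{k+2}\le2|Z|^\beta$. Thus $g$ defines a random $\beta$-vertical set $V\subset\G(F)$.

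\smallskip
\emph{Step 4: hitting probabilities.} We claim that $\mathbf P(I(Y)=I)\le A_k\ell(I,Y)$ for all $k$-rows $Y\subset Y_0$ and $k$-columns $I$, where
\[
A_{k_0}=\frac1{\tau_{k_0}},\qquad A_{k+1}=\frac{A_k}{(1-2\eps_k)(1-3\eps_k-5\eps_{k+1})}.
\]
This is clear for $k=k_0$. If $I'\subset I$ is a possible value of $I(Y')$, then \eqref{eq:weight} and \eqref{eq:transfer} give
\[
\mathbf P(I(Y')=I')\le A_k\ell(I,Y)\,\frac{\ell(I',Y)}{(1-3\eps_k-5\eps_{k+1})\ell(I,Y)}\le A_{k+1}\ell(I',Y'),
\]
which proves the claim. Since $10\sum\eps_k\le1/2$, we have $A_k\le2/\tau_{k_0}$ for all $k$.

Let $n_{k+2}\le m<n_{k+3}$ with $k\ge k_0$, and let $J\in\calD_m$. By (A2), the event $I(Y')\subset J$ is impossible unless $\ell(J,Y)\le h_m2^{-m\theta}$. Summing the first inequality of the last display over $I'\subset J$, we therefore get
\[
\mathbf P(I(Y')\subset J)\le\frac4{\tau_{k_0}}h_m2^{-m\theta}.
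\]
If $\diam U\le2^{-m}$, the heights of the points of $U$ lie in at most two $(k+1)$-rows $Y'$. Their times meet the closures of at most three intervals $J\in\calD_m$. If $V$ meets $U$, then $I(Y')\subset J$ for one of these six pairs. This gives the bound with $A=24/\tau_{k_0}$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:test}(1)]
Take $F=[0,1]$ with Lebesgue measure and $s=\bar s=1$. Then $\theta=1-H$, $q=1/H$, and \eqref{eq:standing} holds. Fix a path, $Y_0$ and $A$ as in Proposition \ref{prop:construct}. Given $\eta$, let $\eps$ be as in Theorem \ref{thm:criterion} for $X=\G$. Given $f$, let $j$ be the least integer with $2^{1-j}\le\eps\diam f(\G)$.

Let $\psi$ be a gauge and $0<\lambda<\kappa(\psi)$. The series in \eqref{eq:kappa} converges, so $\psi_m\to\infty$. Put $h_m=\lceil K\psi_{m+j}/\lambda\rceil$ for large $m$, and $h_m=1$ otherwise. This sequence satisfies (ii). For large $m$,
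\[
Ah_m2^{-m\theta}\le\frac{2AK}\lambda\,2^{j(2-H)}\cdot2^m\psi(2^{-m-j}).
\]
Proposition \ref{prop:construct} and Theorem \ref{thm:criterion} yield
\[
\calH^\psi(f(\G))\ge\frac{\lambda\,2^{-j(2-H)}}{2AK}\ge\frac\lambda{2AK}\Bigl(\frac{\eps\diam f(\G)}4\Bigr)^{2-H}.
\]
Now let $\lambda\uparrow\kappa(\psi)$.
\end{proof}

\subsection{Covering the graph at prescribed scales}
As in the work of Talagrand \cite{Tal95} and Xiao \cite{Xia97}, we cover the graph over intervals where the path oscillates unusually little, and we find these intervals by splitting $B$ into independent bands of scales. The extra requirement here is that the cover be available for every set of scales on a single event. Constants in this subsection depend only on $H$.

Let $\xi$ be white noise on $\R\times(0,\infty)$, and let $\chi\not\equiv0$ be a smooth function supported in $[-1,1]$. For a Borel set $\Sigma\subset(0,\infty)$ let $B_\Sigma$ be the continuous version of
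\[
B_\Sigma(t)=\int_{\R\times\Sigma}\Bigl[\chi\Bigl(\frac{t-x}u\Bigr)-\chi\Bigl(\frac{-x}u\Bigr)\Bigr]u^{H-1}\,\xi(dx\,du).
\]
Its increments over a time $t$ have variance
\begin{equation}\label{eq:variance}
\int_\Sigma u^{2H-1}\|\chi(\cdot+t/u)-\chi\|_2^2\,du\le C\int_\Sigma u^{2H-1}\min\{1,t^2/u^2\}\,du .
\end{equation}
For $\Sigma=(0,\infty)$ the left side is a constant times $|t|^{2H}$. After normalizing $\chi$ we may thus assume that $B=B_{(0,\infty)}$. Define
\[
B_{m,D}=B_{(2^{-m-D},\,2^{-m+D}]},\qquad R_{m,D}=B-B_{m,D}.
\]
These two processes are independent. By scaling, for $J\in\calD_m$ the variable $|J|^{-H}\osc_JB_{m,D}$ has the law of $\osc_{[0,1]}B_{0,D}$, and likewise for $R_{m,D}$. For a function $G$ and a family of intervals $\calJ$, put
\[
S(G,\calJ)=\sum_{J\in\calJ}|J|^{1-H}\osc_JG .
\]

\begin{Lemma}\label{lem:sums}
Almost surely, for all large $m$ and all integers $1\le D,h\le m$,
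\[
S(R_{m,D},\calD_m)\le C2^{-cD}\qquad\text{and}\qquad\max_{\calJ}S(B,\calJ)\le C/h,
\]
where the maximum is over the families $\calJ\subset\calD_m$ of total length at most $h^{-2}$.
\end{Lemma}

\begin{proof}
By \eqref{eq:variance}, the increments of $R_{0,D}$ over a time $t\le1$ have variance at most $\min\{t^{2H},C2^{-2cD}\}\le C2^{-cD}t^H$. So (G4) gives the first bound in expectation. By the Cauchy--Schwarz inequality the maximum is at most $h^{-1}\bigl(\sum_{J\in\calD_m}|J|^{1-2H}(\osc_JB)^2\bigr)^{1/2}$. This gives the second bound in expectation.

Both quantities are suprema of Gaussian variables $\sum_{J\in\calD_m}|J|^{1-H}(G(t_J)-G(u_J))$ with $t_J,u_J\in J$, where $G=R_{m,D}$ or $G=B$. By independence, the variance for $R_{m,D}$ is at most the variance for $B$. Increments of $B$ within two intervals of $\calD_m$ that are $i$ steps apart have covariance at most $C2^{-2mH}(1+i)^{2H-2}$ in absolute value. All the variances are therefore at most
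\[
C2^{-m}\sum_{0\le i<2^m}(1+i)^{2H-2}\le C2^{-m(1-H)}.
\]
By (G5), each quantity exceeds its mean by more than $2^{-m(1-H)/4}$ with probability at most $\exp(-c2^{m(1-H)/2})$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{Proposition}\label{prop:cover}
There are constants $C_2,C_3$ such that almost surely the following holds for all large integers $h$. For every set $Q$ of at least $\exp(C_2h^{1/H})$ positive integers, there is a finite partition $\calJ\subset\bigcup_{m\in Q,\,m\ge h}\calD_m$ of $[0,1)$ with $S(B,\calJ)\le C_3/h$.
\end{Proposition}

\begin{proof}
Given $h$, put $D=\lceil h^{2/H}\rceil$. Call $J\in\calD_m$ \emph{slow} if $\osc_JB_{m,D}\le|J|^H/h$. The probability $p$ of this event depends only on $h$. By (G2) and (G3), $p\ge\exp(-C_0h^{1/H})$. Let $\varphi_m$ equal $1-p$ on the slow intervals of $\calD_m$ and $-p$ on the others.

Suppose that $m\ge1$ and $m'\ge m+2D$. Then $\varphi_m$ and $\varphi_{m'}$ are independent, since they use disjoint bands. Because $\chi$ has compact support, $\varphi_{m'}(t)$ and $\varphi_{m'}(t')$ are independent when $|t-t'|>2^{D-m'+2}$, and they have mean zero. Hence
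\[
\EE\Bigl(\int_0^1\varphi_m\varphi_{m'}\,dt\Bigr)^2\le2^{D-m'+3}\le8\cdot2^{-m'/2}.
\]
For each $m'$ there are at most $(m')^2$ such pairs $(h,m)$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely, for all large $h$,
\begin{equation}\label{eq:orthogonal}
\Bigl|\int_0^1\varphi_m\varphi_{m'}\,dt\Bigr|\le2^{-m'/8}\qquad\text{whenever }m\ge1,\ m'\ge m+2D .
\end{equation}

The rest of the proof is deterministic. Let $N=\lceil2h^2/p^2\rceil$ and $C_2=3C_0$. For large $h$ we have $2DN\le\exp(C_2h^{1/H})$. So $Q$ has a subset $Q'$ of $N$ elements that are all at least $2D$ and differ by at least $2D$. By \eqref{eq:orthogonal}, for large $h$,
\[
\int_0^1\Bigl(\sum_{m\in Q'}\varphi_m\Bigr)^2dt\le N+2\sum_{m'\ge2D}m'2^{-m'/8}\le2N .
\]
Let $\calJ_1$ consist of the maximal slow intervals in $\bigcup_{m\in Q'}\calD_m$. The rest of $[0,1)$ is the union of a family $\calJ_2\subset\calD_{\max Q'}$. On this set $\sum_{Q'}\varphi_m=-Np$, so its length is at most $2/(Np^2)\le h^{-2}$. By the definition of slow intervals and Lemma \ref{lem:sums},
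\[
S(B,\calJ_1\cup\calJ_2)\le\frac1h+\sum_{m\in Q'}S(R_{m,D},\calD_m)+S(B,\calJ_2)\le\frac Ch+CN2^{-cD}.
\]
The last term is less than $1/h$ for large $h$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:test}(2)]
Fix a path satisfying Proposition \ref{prop:cover}. Let $\psi$ be a gauge with $\kappa(\psi)<\lambda<\infty$. Put $K'=(2C_2)^H$ and $Q_h=\{m\ge1:\psi_m\le K'\lambda h\}$. Then
\[
\infty=\sum_m\exp\bigl(-(\psi_m/\lambda)^{1/H}\bigr)\le\Card Q_1+\sum_{h\ge1}\Card(Q_{h+1})\exp(-2C_2h^{1/H}).
\]
It follows that $\Card Q_h\ge\exp(C_2h^{1/H})$ for infinitely many $h$. For a large $h$ of this kind, let $\calJ$ be the partition given by Proposition \ref{prop:cover} for $Q=Q_h$.

For $J\in\calJ$, the set $\G(J)$ is covered by at most $4|J|^{-1}\osc_JB+2$ squares of side $|J|/2$. Each has diameter less than $|J|\le2^{-h}$, and $\psi(|J|)\le K'\lambda h|J|^{2-H}$. The sum of $\psi(\diam)$ over all the squares is thus at most
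\[
K'\lambda h\Bigl(4S(B,\calJ)+2\sum_{J\in\calJ}|J|^{2-H}\Bigr)\le K'\lambda\bigl(4C_3+2h2^{-h(1-H)}\bigr).
\]
Letting $h\to\infty$ and then $\lambda\downarrow\kappa(\psi)$, we obtain $\calH^\psi(\G)\le4K'C_3\kappa(\psi)$.
\end{proof}

Theorem \ref{thm:main} follows by combining the two parts of Theorem \ref{thm:test}.

\begin{proof}[Proof of Corollary \ref{cor:exact}]
The first claim holds because $\kappa(\phi)=1$. Suppose that the second fails for some $f$. Then there are integers $m_1<m_2<\cdots$ with $N_{2^{-m_i}}(f(\G))\le i^{-2}2^{m_i(2-H)}$. Put $\psi_m=\min_{i\ge1}(i+|m-m_i|)$. Since $\psi_{m+1}\le2\psi_m$, the numbers $2^{-m(2-H)}\psi_m$ decrease to zero. They are therefore the values $\psi(2^{-m})$ of a gauge. We have
\[
\sum_m\exp(-\psi_m^{1/H})\le\sum_{i\ge1}\sum_{l\in\mathbb Z}e^{-i-|l|}<\infty,
\]
so $\kappa(\psi)\ge1$. But the covers at the scales $2^{-m_i}$ have $\psi$-sums at most $1/i$, so $\calH^\psi(f(\G))=0$. This contradicts Theorem \ref{thm:test}(1).
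\end{proof}

\section{The threshold for graphs over sets of times}\label{sec:times}

\subsection{Minimality above the threshold}

\begin{proof}[Proof of Theorem \ref{thm:times}(1)]
Since $\dim_AE\ge\dimH E$, condition \eqref{eq:threshold} forces $\dimH E>H$. Choose $\bar s\le1$ for which \eqref{eq:assouad} holds, so close to $\dim_AE$ that \eqref{eq:standing} holds for all $s<\dimH E$ near $\dimH E$. For such an $s$, Frostman's lemma \cite[Theorem 8.8]{Mat95} provides a nonzero measure $\sigma$ that satisfies \eqref{eq:frostman} and has compact support $F\subset E$.

Fix a path satisfying Proposition \ref{prop:estimates}, and let $V$ be given by case (i) of Proposition \ref{prop:construct}. If $0<d<1+\theta$, then $V$ satisfies \eqref{eq:hit} with $\psi(r)=r^d$, $M=1$ and any $j$. Apply Theorem \ref{thm:criterion} to the restriction to $\G(F)$ of an arbitrary quasisymmetry on $\G(E)$. We get $\dim_C\G(E)\ge s+1-H$. Now let $s\uparrow\dimH E$ along a sequence.

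Conversely, for each $\zeta>0$, H\"older continuity lets us cover the graph over any interval of length $r$ by $Cr^{H-1-\zeta}$ squares of side $r$. Hence $\dimH\G(E)\le\dimH E+1-H$.
\end{proof}

\subsection{Graphs of conformal dimension zero}
The following elementary lemma uses the fact that $\eta$ may grow arbitrarily fast.

\begin{Lemma}\label{lem:zero}
Let $X\subset\R^2$ be compact. Suppose that for all large integers $L$ and every $x\in X$ there is $u\in(0,1/L)$ such that no $z\in X$ satisfies $u<|x-z|\le Lu$. Then $\dim_CX=0$.
\end{Lemma}

\begin{proof}
For a fixed $L\ge3$, the sets $\{z\in X:|x-z|\le u\}$ are relatively open, and any two are disjoint or nested. Finitely many of them therefore partition $X$. Letting $L$ grow quickly, we obtain finite partitions $\calP_1,\calP_2,\dots$ with mesh tending to zero, each refining the previous one, such that
\[
\dist(P,X\setminus P)\ge(k+4)\diam P\qquad\text{for }P\in\calP_k .
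\]
Let $\pi_k$ collapse each $P\in\calP_k$ to one of its points. Put $w_k=2^{-k}(\Card\calP_k)^{-k}$ and
\[
d'(x,y)=\sum_{k\ge1}w_k|\pi_k(x)-\pi_k(y)|.
\]
For $x\ne y$ let $k(x,y)$ be the first $k$ for which $\calP_k$ separates $x$ from $y$. The distance $|\pi_k(x)-\pi_k(y)|$ vanishes for $k<k(x,y)$. For all other $k$ it lies between $\frac12|x-y|$ and $\frac32|x-y|$. Thus $d'$ is a metric and
\[
\tfrac12w_{k(x,y)}|x-y|\le d'(x,y)\le3w_{k(x,y)}|x-y|.
\]

Suppose that $0<|x-y|\le t|x-z|$, and let $l=k(x,z)$. If $k(x,y)\ge l$, then $d'(x,y)\le6t\,d'(x,z)$. If $k(x,y)<l$, the element of $\calP_{l-1}$ that contains $x$ contains $z$ but not $y$, and so $t\ge l$. In both cases $d'(x,y)\le(6t/w_{\lceil t\rceil})\,d'(x,z)$. The identity map onto $(X,d')$ is therefore a quasisymmetry. The elements of $\calP_k$ have $d'$-diameter at most $Cw_k$, and $w_k^\zeta\Card\calP_k\to0$ for every $\zeta>0$. Hence $\dimH(X,d')=0$.
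\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:times}(2)]
Note that $s<\bar s$. Let $\gamma=2^{-1/\bar s}$, and fix positive numbers $s_k<s$ tending to $s$. We will choose integers $a_k$, and put $b_k=\lceil a_k\bar s/s_k\rceil$, in such a way that $a_{k+1}>kb_k$. Define
\[
E=\Bigl\{(1-\gamma)\sum_{i\ge1}x_i\gamma^{i-1}:\ x_i\in\{0,1\},\ \ x_i=0\text{ if }a_k<i\le b_k\text{ for some }k\Bigr\}.
\]
The positions of the free digits have lower density $\lim a_k/b_k=s/\bar s$. The usual computation for sets defined by digit restrictions, cf.\ \cite[Chapter 1]{BP17}, gives $\dimH E=s$. The set $E$ lies in an Ahlfors $\bar s$-regular set and has arbitrarily long runs of free digits, so $\dim_AE=\bar s$.

Fix $k$, and write $a=a_k$ and $\delta=\gamma^{b_k}$. Let $T$ be the set of all $2^a$ sums $(1-\gamma)\sum_{i\le a}x_i\gamma^{i-1}$. Then $E\subset T+[0,\delta]$ and $2^a\le\delta^{-s_k}$. For $t\in T$ and $u>0$, at most $C2^au^{\bar s}$ points $t'\in T$ satisfy $0<t'-t\le u$. Since $s_k<H(1+\bar s-H)$, there is $\zeta\in(0,H/2)$ with
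\[
(H-2\zeta)(1+\bar s-H)-s_k\ge\zeta .
\]
Put $\rho=\delta^{H-\zeta}$, $R=\delta^{H-2\zeta}$ and $M=\lceil2/\zeta\rceil$. The numbers $\zeta$ and $M$ do not depend on $a$. As $\bar s>H$, for every $t\in T$ we have
\[
\sum_{t'\in T,\ 0<t'-t\le R}R\,(t'-t)^{-H}\le C2^aR^{1+\bar s-H}\le C\delta^\zeta .
\]
Consider chains $t_0<\dots<t_M$ in $T$ with $t_i-t_{i-1}\le R$ and $|B(t_i)-B(t_{i-1})|\le R$ for all $i$. By (G1) and successive conditioning, their expected number is at most $2^a(C\delta^\zeta)^M\le C^M\delta$. Together with H\"older continuity, this shows that the following holds with probability tending to one as $a\to\infty$:
\begin{enumerate}
\item[$(*)$] no set of diameter at most $R$ contains more than $M$ points of $\G(T)$, and every point of $\G(T+[0,\delta])$ is within $\rho$ of $\G(T)$.
\end{enumerate}
Choose $a_k$ so large that $(*)$ has probability at least $1-2^{-k}$ and $6\rho k^{2M+1}\le R<1/k$. Almost surely $(*)$ then holds for all large $k$.

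Take such a $k\ge3$ and a point $x\in\G(E)$. Every point of $\G(E)$ within $R/3$ of $x$ is within $\rho$ of one of the at most $M$ points of $\G(T)$ that lie within $R/2$ of $x$. The distances from $x$ to these points of $\G(E)$ are thus covered by $M$ intervals of length $2\rho$. Each of these meets at most two of the $2M+1$ intervals
\[
(2\rho k^i,\,2\rho k^{i+1}]\subset(0,R/3],\qquad0\le i\le2M .
\]
One of the latter therefore contains no distance from $x$ to a point of $\G(E)$. This is the hypothesis of Lemma \ref{lem:zero} with $L=k$, and so $\dim_C\G(E)=0$.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

The gauge in Theorem \ref{thm:main} may depend on the path, but the set $E$ in Theorem \ref{thm:times}(1) may not. Indeed, Qiu and Wang \cite{QW26} proved that every locally finite Borel measure on a doubling space has conformal dimension zero. Applied to the lift of Lebesgue measure to $\G$, their theorem gives a quasisymmetry $f$ on $\G$ and a set $E\subset[0,1]$ of full measure with $\dimH f(\G(E))<1$.

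Our construction uses the fact that the path crosses a thin rectangle polynomially many times. For planar Brownian motion the corresponding number is only logarithmic, and the proof does not apply.

\begin{Question}
Does every quasisymmetric image of the graph of planar Brownian motion have positive measure in the exact Hausdorff gauge of that graph?
\end{Question}

Theorem \ref{thm:times} is sharp in terms of $\dimH E$ and $\dim_AE$, but it does not decide what happens for a given set below the threshold.

\begin{Question}
Is there a formula for $\dim_C\G(E)$ that is valid for every compact $E\subset[0,1]$?
\end{Question}

\end{document}
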